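\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{bbm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmA}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\k}{{\mathbbm k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Periodicity for pointed Hopf algebras]
{Periodicity in the cohomology of pointed Hopf algebras \\ in positive characteristic}
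\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a finite dimensional Hopf algebra in characteristic $p>0$ that is connected, or local, or pointed over an abelian group or a $p$-group. We prove that finitely many cones of self-maps of positive degree turn the trivial module into a projective module. Without assuming finite generation of cohomology, we deduce that every nonprojective module has a nonnilpotent self-extension, that modules with bounded resolutions are periodic, and that periodic modules detect projectivity. For these Hopf algebras, the ring-theoretic half of the finite generation conjecture implies the whole conjecture. The conjecture itself remains open for this class. The proof uses a vanishing line in the May spectral sequence and needs no explicit resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Etingof and Ostrik~\cite{EO} conjectured that a finite dimensional Hopf algebra $H$ has a finitely generated cohomology ring $\coh^*(H,\k)$, over which $\coh^*(H,M)$ is a finitely generated module for every finite dimensional $M$. This is known for finite groups~\cite{Evens}, for restricted Lie algebras~\cite{FP}, and for all finite group schemes~\cite{FS}. In characteristic~$0$ it is known for pointed Hopf algebras over abelian groups~\cite{AAPW,MPSW}. In characteristic $p$, the noncocommutative cases in the literature are particular families. Among them are the Jordan-type examples of Nguyen, Wang and Witherspoon~\cite{NWW19}, some connected Hopf algebras of dimension $p^3$~\cite{Erdmann,ESW}, and the quasi-split Hopf algebras of~\cite{AN}. See~\cite{Bergh26} for a recent reformulation of the conjecture.

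Much of the interest in the conjecture comes from what it implies about modules. A system of parameters in cohomology yields periodic modules, tests for projectivity, and constraints on the vanishing of $\Ext$. We obtain these consequences, with no finite generation hypothesis, for all connected and all local Hopf algebras and for a large class of pointed ones. All modules below are finite dimensional, and $\Omega$ is the syzygy functor.

Our main result combines Proposition~\ref{prop:pointed} and Theorem~\ref{thm:main2}.

\begin{thmA}
Let $\k$ be an algebraically closed field of characteristic $p>0$, and let $H$ be a finite dimensional Hopf algebra over $\k$. Assume that $H$ or $H^*$ is pointed, and that the commutator subgroup of its group of grouplike elements is a $p$-group. Then:
\begin{enumerate}
\item There are modules $L_0=\k, L_1,\ldots,L_c$, with $L_c$ projective, such that each $L_i$ is the cone in the stable module category of a map $\Omega^{n_i}L_{i-1}\to L_{i-1}$ with $n_i>0$.
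\item If $M$ is not projective, then $\Ext^*_H(M,M)$ has a nonnilpotent element of positive degree. In particular $\coh^*(H,\k)$ contains a polynomial ring unless $H$ is semisimple.
\item An indecomposable nonprojective module with a projective resolution of bounded dimension is periodic.
\item There is an $n>0$, depending only on $H$, such that every nonprojective $M$ has $\Ext^1_H(W,M)\neq0$ for some module $W$ with $\Omega^nW\cong W$.
\item There is a $g>0$, depending only on $H$, such that if $\Ext^j_H(M,N)=0$ for $g$ consecutive positive $j$, then $\Ext^j_H(M,N)=0$ for all $j>0$.
\item The Etingof--Ostrik conjecture holds for $H$ if the ring $\coh^*(H,\k)$ is finitely generated. It also holds if $\k$ has a projective resolution of bounded dimension.
\end{enumerate}
\end{thmA}

The hypothesis covers every pointed Hopf algebra of dimension $p^n$, every pointed Hopf algebra over an abelian group, and the duals of these. We do not assume that $H$ is graded or generated by skew-primitive elements, and we use no classification. The same conclusions hold for any $H$ with an algebra filtration whose associated graded algebra has finitely generated Hochschild cohomology in the sense of Section~\ref{subsec:fg}. Part~(3) extends Eisenbud's theorem for group algebras~\cite{Eisenbud}. To our knowledge, parts (2)--(5) were not known even for all connected Hopf algebras.

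We fall short of proving finite generation for this class. What is missing is to choose the maps in~(1) so that they all come from $\coh^*(H,\k)$. We can do so when a numerical condition holds (Proposition~\ref{prop:slopes}).

Like~\cite{NWW19}, we start from a filtration of $H$ whose associated graded algebra is essentially a truncated polynomial ring. There, permanent cycles in the May spectral sequence are found by constructing resolutions. In~\cite{NWW21} the same authors observe that $p$th powers supply permanent cycles provided the spectral sequence collapses at a finite page; see also~\cite{Wilkerson}. We do not need collapse. A class on the vanishing line can support only boundedly many differentials, with a bound that is the same for all its powers, so one of its powers survives. We take the cone of that power, which improves the vanishing line, and repeat.

This use of vanishing lines comes from stable homotopy theory, in work of Hopkins and Smith~\cite{HoS} and Palmieri~\cite{Palmieri}. The closest earlier result is that of Randal-Williams~\cite[Theorem~A]{RW}, who constructs towers of self-maps for certain connected graded $E_2$-algebras in characteristic $p$. These include the cobar constructions of connected graded Hopf algebras. Our argument needs neither a grading on $H$ nor a coproduct, it allows several simple modules, and it produces a tower of bimodules. Towers of this kind were proposed as a homological version of the complete intersection property by Benson, Greenlees and Shamir~\cite{BGS}, and a related notion for modules is Bergh's reducible complexity~\cite{Bergh07}.

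Section~\ref{sec:settings} provides the filtrations, Section~\ref{sec:towers} constructs the towers, and Section~\ref{sec:main} contains the applications.

\section{Settings}\label{sec:settings}

Throughout, $\k$ is algebraically closed of characteristic $p>0$, and $\ot=\ot_\k$. For a finite dimensional algebra $A$, we write $A^e=A\ot A^{op}$ and let $\Db(A)$ be the bounded derived category of finite dimensional left modules. For $X,Y\in\Db(A)$ we put $\Ext^s_A(X,Y)=\Hom(X,Y[s])$. Recall that $X$ is \emph{perfect} if it is isomorphic to a bounded complex of finitely generated projective modules. This holds if and only if $\Ext^*_A(X,N)$ is finite dimensional for every module $N$.

\subsection{Finiteness conditions}\label{subsec:fg}

We use two conditions from~\cite{NWW21}, the first for an algebra $A$ and the second for a Hopf algebra $H$.
\begin{itemize}
\item[(fg)] $\HH^*(A,X)$ is a noetherian $\HH^*(A)$-module for every bimodule $X$.
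\item[(hfg)] $\coh^*(H,M)$ is a noetherian $\coh^*(H,\k)$-module for every module $M$.
\end{itemize}
Condition (hfg) is the Etingof--Ostrik conjecture for $H$, and it implies (fg). Condition (fg) holds if and only if $\HH^*(A)$ is a finitely generated algebra and every $\Ext^*_A(M,N)$ is a finitely generated module over it. See~\cite[\S2]{NWW21} for both facts.

\subsection{Our setting: Filtered algebras}\label{subsec:filtered}

A \emph{filtration} of a finite dimensional algebra $A$ is an increasing family of subspaces $F_iA$, $i\in\Z$, such that $1\in F_0A$, $F_iA\cdot F_jA\subseteq F_{i+j}A$, $F_iA=0$ for $i\ll0$, and $F_iA=A$ for $i\gg0$. Negative indices are allowed, so the powers of a nilpotent ideal form a filtration after reindexing.

\begin{definition}
A filtration of $A$ is \emph{admissible} if $\gr A$ satisfies (fg).
\end{definition}

For example, if a pointed Hopf algebra is a lifting of a bosonization that satisfies (hfg), then its coradical filtration is admissible. The next lemma lets us combine several filtrations into one.

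\begin{lemma}\label{lem:compose}
Let $A$ be filtered, and let $B=\gr A$ have a filtration by graded subspaces. Then $A$ has a filtration with associated graded algebra $\gr B$, graded by a linear combination of its two gradings.
\end{lemma}

\begin{proof}
Choose a basis $\{\ol b_i\}$ of $B$ adapted to its filtration, with $\ol b_i$ homogeneous of degree $w_i$ and of filtration degree $w'_i$. Lift $\ol b_i$ to $b_i\in F_{w_i}A$, and write $b_ib_j=\sum_l c_{ij}^lb_l$. If $c_{ij}^l\ne0$, then either $w_l<w_i+w_j$, or $w_l=w_i+w_j$ and $w'_l\le w'_i+w'_j$. Give $b_i$ the degree $Dw_i+w'_i$, where $D>3\max_i|w'_i|$. This defines a filtration of $A$. Its associated graded algebra retains exactly those $c_{ij}^l$ with $w_l=w_i+w_j$ and $w'_l=w'_i+w'_j$, and these are the structure constants of $\gr B$.
\end{proof}

\subsection{Our setting: Pointed Hopf algebras and their duals}\label{subsec:pointed}

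We will use two published results, both valid in any characteristic.

The first is due to Heckenberger and Schneider~\cite[\S14.1 and \S15.2]{HS}. Let $\Gamma$ be a finite abelian group, and let $V$ be a direct sum of one-dimensional Yetter--Drinfeld modules over $\k\Gamma$ whose Nichols algebra $\mathfrak B(V)$ is finite dimensional. Then there are $\Gamma$-eigenvectors $z_1,\ldots,z_m\in\mathfrak B(V)$, homogeneous for the grading by $\Z^{\dim V}$, and integers $N_i\ge2$, with these properties:
\begin{itemize}
\item $z_i^{N_i}=0$, and the monomials $z_m^{e_m}\cdots z_1^{e_1}$ with $0\le e_i<N_i$ form a basis;
\item for $i<j$ there is a root of unity $q_{ij}$ such that $z_iz_j-q_{ij}z_jz_i$ is a linear combination of those basis monomials that involve only $z_{i+1},\ldots,z_{j-1}$.
\end{itemize}

The second is due to Bergh and Oppermann~\cite{BO}. If all $q_{ij}$ are roots of unity, then (fg) holds for the quantum complete intersection
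\begin{equation}\label{eq:qci}
Q=\k\langle z_1,\ldots,z_m\rangle\big/\bigl(z_i^{N_i},\ z_iz_j-q_{ij}z_jz_i\ (i<j)\bigr).
\end{equation}

\begin{prop}\label{prop:pointed}
Let $H$ be a finite dimensional Hopf algebra. Suppose that $H$ or $H^*$ is pointed with group of grouplike elements $G$, and that $[G,G]$ is a $p$-group. Then $H$ has an admissible filtration.
\end{prop}

\begin{proof}
We pass to associated graded algebras finitely many times. Each filtration will consist of subspaces that are graded for all the gradings introduced before it, so Lemma~\ref{lem:compose} applies repeatedly. For radical and coradical filtrations this is automatic, because they are preserved by all automorphisms.

\smallskip\noindent
\textbf{Reduction to an abelian group of order prime to $p$.}
The group $G$ has a normal Sylow $p$-subgroup with abelian quotient $\Gamma$. Suppose first that $H$ is pointed. Its coradical filtration has associated graded Hopf algebra $R\#\k G$. The Hopf algebra map $R\#\k G\to\k G\to\k\Gamma$ has nilpotent kernel and semisimple image, so its kernel is the radical. Filtering by powers of the radical, we obtain a nonnegatively graded Hopf algebra with $\k\Gamma$ in degree $0$.

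If $H^*$ is pointed, we apply these two steps to $H^*$ and dualize. The dual of $\k\Gamma$ is the group algebra of the character group. So in both cases, after renaming $\Gamma$, we reach a Hopf algebra $R\#\k\Gamma$. Here $\Gamma$ is abelian of order prime to $p$, and $R$ is a connected graded Hopf algebra in Yetter--Drinfeld modules over $\k\Gamma$.

\smallskip\noindent
\textbf{Reduction to a Nichols algebra.}
A Hopf algebra $R\#\k\Gamma$ of this form has coradical $\k\Gamma$ and radical $R^+\#\k\Gamma$. Both of its associated graded Hopf algebras have the same form again. The radical filtration replaces $R$ by an algebra generated in degree one, with degree one part $R^+/(R^+)^2$. The coradical filtration replaces $R$ by one whose degree one part is the space $P(R)$ of primitive elements. Neither step decreases $\dim R(1)$.

If $R$ is generated in degree one but is not a Nichols algebra, then $P(R)\supsetneq R(1)$, and the coradical step increases $\dim R(1)$. Alternating the two steps, we therefore reach $\mathfrak B(V)\#\k\Gamma$ for some $V$. The earlier gradings are compatible with the action and coaction of $\k\Gamma$. Hence $V$ has a basis of vectors that span Yetter--Drinfeld submodules and are homogeneous for all those gradings.

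\smallskip\noindent
\textbf{Reduction to a quantum complete intersection.}
Take $z_1,\ldots,z_m$ as above for this basis. They too are homogeneous for the earlier gradings. Choose positive integers $d_j>\sum_{l<j}(N_l-1)d_l$. Filter $\mathfrak B(V)\#\k\Gamma$ by the degree of words in the generators, where $z_j$ has degree $d_j$ and $\Gamma$ has degree $0$. In the associated graded algebra we have $z_iz_j=q_{ij}z_jz_i$ and $z_i^{N_i}=0$. This algebra is thus a quotient of $Q\#\k\Gamma$, with $Q$ as in~\eqref{eq:qci}. The dimensions agree, so it equals $Q\#\k\Gamma$.

\smallskip\noindent
\textbf{Condition (fg).}
Let $X$ be a bimodule over $B=Q\#\k\Gamma$. Since $|\Gamma|$ is invertible, $\HH^*(B,X)=\HH^*(Q,X)^\Gamma$, compatibly with cup products. By (fg) for $Q$ and Noether's theorem on invariants, $\HH^*(Q,X)$ is a noetherian module over $\HH^*(Q)^\Gamma$. So is its submodule $\HH^*(B,X)$. The ring $\HH^*(Q)^\Gamma$ acts through $\HH^*(B)$, so $B$ satisfies (fg).
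\end{proof}

\section{Towers of self-maps}\label{sec:towers}

In this section $\Lambda$ is a finite dimensional filtered algebra, and $\ol\Lambda=\gr\Lambda$. We will take $\Lambda$ to be either $A$ or $A^e$, the latter with the tensor product filtration.

\subsection{The Rees construction}\label{subsec:rees}

Let $\wt\Lambda=\bigoplus_i(F_i\Lambda)t^i\subseteq\Lambda[t,t^{-1}]$. We call the exponent of $t$ the \emph{weight}, and we reserve the word \emph{degree} for cohomological degree. The algebra $\wt\Lambda$ is free of finite rank over $\k[t]$, with
\[
\wt\Lambda/(t)=\ol\Lambda,\qquad \wt\Lambda/(t-1)=\Lambda .
\]
Let $\cD$ be the homotopy category of bounded above complexes of finitely generated graded projective $\wt\Lambda$-modules with bounded cohomology. For $P\in\cD$ put
\[
\ol P=P/tP\in\Db(\ol\Lambda),\qquad P^\circ=P/(t-1)P\in\Db(\Lambda).
\]
Both functors preserve cones.

Every bounded complex $X$ of $\Lambda$-modules has a compatible filtration, for instance $F_iX=(F_i\Lambda)X$. Its Rees complex $\wt X=\bigoplus_i(F_iX)t^i$ is termwise free over $\k[t]$. A graded projective resolution $P$ of $\wt X$ therefore satisfies $P^\circ\cong X$ and $\ol P\cong\gr X$. For the $A^e$-module $A$ we use the given filtration of $A$.

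Fix $P\in\cD$. Let $\cE^{s,u}$ be the space of $\wt\Lambda$-linear maps $P\to P$ of degree $s$ and weight $u$. Then $\cE=\bigoplus_{s,u}\cE^{s,u}$ is a dg algebra in which $t$ is a central nonzerodivisor of bidegree $(0,1)$. Put
\[
E=\coh(\cE),\qquad \ol E=\coh(\cE/t\cE)=\Ext^*_{\ol\Lambda}(\ol P,\ol P).
\]
The $t$-adic spectral sequence of $\cE$ is the May spectral sequence. We only need the long exact sequence
\begin{equation}\label{eq:les}
\cdots\longrightarrow E^{s,u-1}\xrightarrow{\ t\ }E^{s,u}\longrightarrow\ol E^{s,u}\longrightarrow E^{s+1,u-1}\longrightarrow\cdots
\end{equation}
and its analogues for $t^m$.

We may compute $E$ by mapping $P$ to a quasi-isomorphic bounded complex of finitely generated modules. This shows that each $E^{s,*}$ is a finitely generated graded $\k[t]$-module, so $E^{s,u}=0$ for $u\ll0$. It also shows that
\[
E/(t-1)E=\Ext^*_\Lambda(P^\circ,P^\circ).
\]
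We write $f\mapsto f^\circ$ for the quotient map. Every element of $\Ext^s_\Lambda(P^\circ,P^\circ)$ equals $f^\circ$ for a bihomogeneous $f$, since we may multiply the weight components of a preimage by powers of $t$. The same remarks on finite generation, specialization and exact sequences apply to maps from $P$ to a Rees complex $\wt X$.

\subsection{Permanent cycles on a vanishing line}\label{subsec:edge}

\begin{lemma}\label{lem:edge}
Suppose there are real numbers $\lambda,C$ such that $\ol E^{s,u}=0$ whenever $u<\lambda s-C$. Let $a\in\ol E^{\,n,\lambda n}$ be central, where $n>0$ is even.
\begin{enumerate}
\item[(a)] Some power $a^{p^r}$ is the image of a bihomogeneous element $v\in E$.
\item[(b)] For any such $v$ and any $f\in E$, the element $v^{p^l}$ commutes with $f$ for all large $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:les} and induction on $u$, the algebra $E$ has the same vanishing line:
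\begin{equation}\label{eq:line}
E^{s,u}=0\quad\text{whenever } u<\lambda s-C .
\end{equation}

(a) Put $E_m=\coh(\cE/t^m\cE)$, so that $E_1=\ol E$. We claim that $a^{p^{m-1}}$ lifts to a bihomogeneous element of $E_m$ for every $m\ge1$. Suppose $b\in E_m$ lifts $a'=a^{p^{m-1}}$. Represent $b$ by $\beta\in\cE$ with $d\beta=t^m\gamma$. Then $\gamma$ is a cocycle; let $y$ be its class in $\ol E$. Since $\beta$ has even degree,
\[
d(\beta^p)=t^m\sum_{i=0}^{p-1}\beta^i\gamma\beta^{p-1-i}.
\]
The obstruction to lifting $b^p$ to $E_{m+1}$ is the class of this sum in $\ol E$. As $a'$ is central, that class is
\[
\sum_{i=0}^{p-1}(a')^i\,y\,(a')^{p-1-i}=p\,(a')^{p-1}y=0.
\]
The claim follows by induction.

Now fix $m\geq 1$ with $m>C-\lambda$, and let $b\in E_m$ lift $a^{p^{m-1}}$. It has bidegree $(s,\lambda s)$ with $s=np^{m-1}$. The obstruction to lifting $b$ to $E$ lies in $E^{s+1,\lambda s-m}$. This group is zero by~\eqref{eq:line}, because $\lambda s-m<\lambda(s+1)-C$.

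(b) We may assume that $f$ has bidegree $(s,u)$. Let $v$ have bidegree $(n',\lambda n')$. The image of $v$ in $\ol E$ is central, so $\ad(v)E\subseteq tE$ by~\eqref{eq:les}. Hence $\ad(v)^N(f)=t^Nh$ for some
\[
h\in E^{\,s+Nn',\ u+N\lambda n'-N}.
\]
By~\eqref{eq:line}, $h=0$ as soon as $N>u-\lambda s+C$. Finally, $\ad(v)^N=\ad(v^N)$ when $N$ is a power of $p$.
\end{proof}

\subsection{The tower construction}\label{subsec:tower}

Let $A$ have an admissible filtration, and put $\ol A=\gr A$. The algebra $\HH^*(\ol A)$ is graded by degree and weight. It is finitely generated and graded commutative, and it is finite dimensional in degree $0$. So we may choose bihomogeneous classes $a_1,\ldots,a_c$ of positive even degree such that $\HH^*(\ol A)$ is a finitely generated module over the polynomial ring $S=\k[a_1,\ldots,a_c]$. The \emph{slope} $\lambda_i$ of $a_i$ is its weight divided by its degree. We order the classes so that
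\[
\lambda_1\le\lambda_2\le\cdots\le\lambda_c .
\]

Let $\Lambda$ be $A$ or $A^e$. By tensoring over $\ol A$, each $a_i$ defines a natural transformation from the identity of $\Db(\ol\Lambda)$ to an even shift. Thus $S$ maps to the center of every algebra $\Ext^*_{\ol\Lambda}(Y,Y)$, preserving weights when $Y$ is graded. The long exact sequences of $\Ext$ are $S$-linear.

Call $P\in\cD$ \emph{$S$-finite} if $\Ext^*_{\ol\Lambda}(\ol P,Y)$ is a finitely generated $S$-module for every $Y\in\Db(\ol\Lambda)$. Condition (fg) for $\ol A$, together with induction on the lengths of complexes, gives two sources of such objects. If $\Lambda=A$, then every $P$ is $S$-finite. If $\Lambda=A^e$, then a resolution of $\wt A$ is $S$-finite.

\begin{prop}\label{prop:tower}
Let $P\in\cD$ be $S$-finite. There are objects $P_0=P,P_1,\ldots,P_c$ of $\cD$ and bihomogeneous self-maps $v_i$ of $P_{i-1}$, of positive even degree, such that:
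\begin{enumerate}
\item[(a)] $P_i$ is the cone of $v_i$, and $v_i$ reduces modulo $t$ to a power of $a_i$;
\item[(b)] every element of $\Ext^*_\Lambda(P_{i-1}^\circ,P_{i-1}^\circ)$ commutes with $(v_i^\circ)^{p^l}$ for all large $l$;
\item[(c)] $P_c^\circ$ is perfect.
\end{enumerate}
At each step, $v_i$ may be replaced by any positive power of itself before the construction is continued.
\end{prop}

\begin{proof}
We construct $P_i$ by induction, so that it is $S$-finite and $a_1,\ldots,a_i$ act nilpotently on $\Ext^*_{\ol\Lambda}(\ol P_i,Y)$ for every $Y$.

Suppose $P_{i-1}$ has been constructed. Then $\ol E=\Ext^*_{\ol\Lambda}(\ol P_{i-1},\ol P_{i-1})$ is generated over $\k[a_i,\ldots,a_c]$ by finitely many bihomogeneous elements. A monomial in $a_i,\ldots,a_c$ of degree $s$ has weight at least $\lambda_is$. Hence there is a constant $C$ with $\ol E^{s,u}=0$ for $u<\lambda_is-C$. Lemma~\ref{lem:edge} gives a self-map $v_i$ that lifts a power $a_i^N$ and satisfies~(b). Any positive power of $v_i$ has these properties too. Let $P_i$ be the cone of $v_i$.

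The complex $\ol P_i$ is the cone of $a_i^N$ acting on $\ol P_{i-1}$. Up to shifts, $\Ext^*_{\ol\Lambda}(\ol P_i,Y)$ is therefore an extension of the kernel by the cokernel of multiplication by $a_i^N$ on $\Ext^*_{\ol\Lambda}(\ol P_{i-1},Y)$. So it is finitely generated over $S$, the classes $a_1,\ldots,a_{i-1}$ act nilpotently on it, and $a_i^{2N}$ kills it. This completes the induction.

It remains to prove~(c). All of $a_1,\ldots,a_c$ act nilpotently on the finitely generated $S$-module $\Ext^*_{\ol\Lambda}(\ol P_c,Y)$, so this module is finite dimensional. Let $M$ be a $\Lambda$-module with a compatible filtration. The quotient $\Ext^s_{\wt\Lambda}(P_c,\wt M)/(t)$ embeds in $\Ext^s_{\ol\Lambda}(\ol P_c,\gr M)$, which vanishes for $s\gg0$. By the graded Nakayama lemma, $\Ext^s_{\wt\Lambda}(P_c,\wt M)=0$ for $s\gg0$. Setting $t=1$ gives $\Ext^s_\Lambda(P_c^\circ,M)=0$ for $s\gg0$. Thus $P_c^\circ$ is perfect.
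\end{proof}

\section{Periodicity in cohomology}\label{sec:main}

\subsection{Cohomology of filtered algebras}\label{subsec:main-alg}

Our first main theorem does not involve a Hopf structure.

\begin{thm}\label{thm:main1}
Let $A$ be a finite dimensional algebra with an admissible filtration.
\begin{enumerate}
\item[(a)] There are objects $K_0=A,K_1,\ldots,K_c$ of $\Db(A^e)$, with $K_c$ perfect, and exact triangles
\[
K_{i-1}[-n_i]\longrightarrow K_{i-1}\longrightarrow K_i\longrightarrow K_{i-1}[1-n_i]
\]
in which each $n_i$ is positive and even.
\item[(b)] If $X\in\Db(A)$ is not perfect, then $\Ext^*_A(X,X)$ contains a nonnilpotent homogeneous element of positive degree.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Apply Proposition~\ref{prop:tower}, with $\Lambda=A^e$, to a resolution of $\wt A$. Put $K_i=P_i^\circ$.

(b) Apply Proposition~\ref{prop:tower}, with $\Lambda=A$, to an object $P$ with $P^\circ\cong X$. Put $X_i=P_i^\circ$. Whenever $v_i^\circ$ is nilpotent, replace $v_i$ by a power for which $v_i^\circ=0$. In that case $X_i$ is the direct sum of $X_{i-1}$ and a shift of $X_{i-1}$.

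If this happened at every step, then $X$ would be a direct summand of the perfect complex $X_c$. So there is a first $i$ for which $v_i^\circ$ is not nilpotent. For this $i$ we have a finite decomposition
\[
X_{i-1}\cong\bigoplus_j X[m_j].
\]
By Proposition~\ref{prop:tower}(b), some power $v$ of $v_i^\circ$ commutes with all the projections onto these summands. Then $v$ is a diagonal matrix whose entries lie in $\Ext^n_A(X,X)$ for a single $n>0$. Since $v$ is not nilpotent, one of these entries is not nilpotent.
\end{proof}

When all slopes agree, every parameter lies on the first vanishing line, and we obtain finite generation.

\begin{prop}\label{prop:slopes}
Let $A$ have an admissible filtration for which $a_1,\ldots,a_c$ can be chosen with $\lambda_1=\cdots=\lambda_c$. Then $A$ satisfies {\rm(fg)}.
\end{prop}

\begin{proof}
Let $P$ be a resolution of $\wt A$ over the Rees algebra of $A^e$, so that $\ol E=\HH^*(\ol A)$. Lemma~\ref{lem:edge} applies to each $a_i$ and gives $v_i\in E$ lifting a power $b_i$ of $a_i$.

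Let $X$ be a bimodule with a compatible filtration, and put $T=\Ext^*(P,\wt X)$. Then $T/tT$ embeds in $\HH^*(\ol A,\gr X)$, which is a noetherian module over $\k[b_1,\ldots,b_c]$. In each degree the weights of $T$ are bounded below. It follows that $T$ is generated by finitely many elements under the action of $t,v_1,\ldots,v_c$. Setting $t=1$, we see that $\HH^*(A,X)$ is finitely generated over the commutative subalgebra $\k[v_1^\circ,\ldots,v_c^\circ]$ of $\HH^*(A)$.
\end{proof}

For example, the hypothesis holds if $\gr A\cong\k[z_1,\ldots,z_m]/(z_1^N,\ldots,z_m^N)$ with all $z_i$ of the same weight $d$. One takes the usual classes of bidegree $(2,-Nd)$ dual to the relations. This case includes restricted enveloping algebras~\cite{FP}.

\subsection{Cohomology of Hopf algebras}\label{subsec:main-hopf}

A finite dimensional Hopf algebra $H$ is self-injective. Its stable module category is the quotient of $\Db(H)$ by the perfect complexes, and there the shift $[-1]$ becomes $\Omega$~\cite{Rickard}. We write $\widehat{\Ext}{}^*$ for graded morphisms in the stable category. For modules it agrees with $\Ext^*_H$ in positive degrees.

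\begin{thm}\label{thm:main2}
Let $H$ be a finite dimensional Hopf algebra that has an admissible filtration as an algebra. Then statements {\rm(1)--(6)} of the Theorem in the Introduction hold for $H$.
\end{thm}

\begin{proof}
Take $K_i$ and $n_i$ from Theorem~\ref{thm:main1}(a). For a module $M$, put $M_i=K_i\ot^{\mathbf L}_HM$. The complex $M_c$ is perfect, because $K_c$ is a perfect complex of bimodules. In the stable category we thus have $M_0=M$, $M_c=0$, and exact triangles
\begin{equation}\label{eq:triangles}
\Omega^{n_i}M_{i-1}\longrightarrow M_{i-1}\longrightarrow M_i\longrightarrow\Omega^{n_i-1}M_{i-1}.
\end{equation}

\smallskip\noindent
\textbf{(1) and (2).} For (1), take $M=\k$ in~\eqref{eq:triangles}. For (2), a nonprojective module is not perfect, so Theorem~\ref{thm:main1}(b) applies. The module $\k$ is projective only if $H$ is semisimple.

\smallskip\noindent
\textbf{(3).} Let $M$ be indecomposable and nonprojective, with a projective resolution of bounded dimension. The modules $\Omega^jM$, $j\ge0$, are indecomposable and nonprojective, and their dimensions are at most some $b$. By (2) there is a nonnilpotent $\zeta\in\Ext^n_H(M,M)$ with $n>0$. Represent it by $f\colon\Omega^nM\to M$. Then $\zeta^r$ is represented by
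\[
f\circ\Omega^nf\circ\cdots\circ\Omega^{(r-1)n}f .
\]
Suppose $f$ is not an isomorphism. Since $\Omega$ is an equivalence of the stable category, none of the maps $\Omega^{jn}f$ is an isomorphism. The Harada--Sai lemma~\cite{HaS} says that a composite of $2^b-1$ nonisomorphisms between indecomposable modules of length at most $b$ is zero. This would make $\zeta$ nilpotent. Hence $f$ is an isomorphism, and $M$ is periodic.

\smallskip\noindent
\textbf{(4).} Let $n$ be a common multiple of $n_1,\ldots,n_c$. Given a nonprojective $M$, let $i$ be the largest index with $M_i\ne0$ in the stable category. Then $i<c$ and $M_{i+1}=0$. By~\eqref{eq:triangles}, $\Omega^{n_{i+1}}M_i\cong M_i$.

The object $M_i$ lies in the thick subcategory generated by $M$, and its identity map is nonzero. Therefore $\widehat{\Ext}{}^*(M_i,M)\ne0$. Let $W$ be a suitable shift of $M_i$, represented by a module with no projective summands. Then $\Omega^nW\cong W$ and $\Ext^1_H(W,M)\ne0$.

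\smallskip\noindent
\textbf{(5).} Put $g=1+\sum_i(n_i-1)$ and $T_i^j=\widehat{\Ext}{}^j(M_i,N)$. The triangles~\eqref{eq:triangles} give exact sequences
\[
T_{i-1}^{j+n_i-1}\longrightarrow T_i^j\longrightarrow T_{i-1}^j\longrightarrow T_{i-1}^{j+n_i}\longrightarrow T_i^{j+1}.
\]
If $T_{i-1}$ vanishes in $\ell$ consecutive degrees, then $T_i$ vanishes in $\ell-(n_i-1)$ consecutive degrees. Starting from $g$ consecutive zeros of $T_0$, we find that each $T_{i-1}$ vanishes in at least $n_i$ consecutive degrees.

Now $T_c=0$. If $T_i=0$, then $T_{i-1}^j\cong T_{i-1}^{j+n_i}$ for all $j$, and so $T_{i-1}=0$. Descending induction gives $T_0=0$.

\smallskip\noindent
\textbf{(6).} Even degree classes in $\coh^*(H,\k)$ act centrally on $\Db(H)$ through the tensor product. Given such classes $\zeta_1,\ldots,\zeta_r$ of positive degree, put $C_0=\k$ and let $C_i$ be the cone of $\zeta_i$ acting on $C_{i-1}$.

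We claim that $H$ satisfies (hfg) if $C_r$ is perfect. Let $M$ be a module, and put $U_i=\Ext^*_H(C_i,M)$. Then $U_r$ is finite dimensional, and $U_{i-1}/\zeta_iU_{i-1}$ embeds in a shift of $U_i$. Each $U_i$ is bounded below. By descending induction and the graded Nakayama lemma, $U_{i-1}$ is finitely generated over $\k[\zeta_i,\ldots,\zeta_r]$. The case $i=1$ proves the claim.

Suppose that $\coh^*(H,\k)$ is a finitely generated algebra. Choose the $\zeta_i$ so that it is a finitely generated module over $\k[\zeta_1,\ldots,\zeta_r]$. Then $\Ext^*_H(\k,C_r)$ is a finitely generated module on which every $\zeta_i$ acts nilpotently, so it is finite dimensional. Since $C_r$ is built from finitely many shifts of $\k$, the algebra $\Ext^*_H(C_r,C_r)$ is finite dimensional as well. By Theorem~\ref{thm:main1}(b), $C_r$ is perfect, and (hfg) follows.

Suppose instead that $\k$ has a projective resolution of bounded dimension. If $\k$ is projective, there is nothing to prove. Otherwise (3) gives an isomorphism $\Omega^n\k\to\k$, and we may take $n$ to be even. The corresponding class $\zeta_1\in\coh^n(H,\k)$ has perfect cone, and again (hfg) follows.
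\end{proof}

\begin{remark}
Parts (2)--(5) use only that $H$ is a self-injective algebra with an admissible filtration, apart from the last sentence of (2). In that generality, positive characteristic is essential. Consider the self-injective algebra
\[
A=\k\langle x,y\rangle/(x^2,\ xy+yx,\ y^2-xy),
\]
which has basis $1,x,y,xy$. If $x$ has weight $1$ and $y$ has weight $2$, then $\gr A$ is an exterior algebra, so the filtration is admissible. We have
\[
(y+\alpha x)(y+\beta x)=(1+\alpha-\beta)xy .
\]
The pairwise nonisomorphic modules $M_\alpha=A/A(y+\alpha x)$ therefore satisfy $\Omega M_\alpha\cong M_{\alpha-1}$. In characteristic $p$ they have period $p$. Over a field of characteristic $0$ they have bounded resolutions and are not periodic.
\end{remark}

\begin{remark}
The proof of (6) shows what remains of the conjecture for these Hopf algebras. Condition (hfg) holds exactly when there is a tower as in (1) whose maps are all induced by classes in $\coh^*(H,\k)$. Lemma~\ref{lem:edge} lifts a power of $a_i$ only after we have taken cones on the parameters of smaller slope. We do not know whether those cones can be avoided.
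\end{remark}

\end{document}
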